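# Optimal bounds for the non-real eigenvalues of indefinite Sturm–Liouville problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every integrable sign-changing weight and every self-adjoint boundary condition, we determine up to absolute constants how large the non-real eigenvalues of a regular Sturm–Liouville problem can be, given a large bound on an $L^s$-norm of the negative part of the potential. The answer is expressed by the mean square oscillation of the primitive of the weight. For the weight $\operatorname{sgn}x$ we also find the best possible constants in terms of $\|q_-\|_\infty$.

## 1. Introduction

### 1.1 Setting

Consider $-(p\phi')'+q\phi=\lambda w\phi$ on a bounded interval. The coefficients $1/p,q,w\in L^1$ are real, $p>0$ and $w\ne0$ a.e., and $w$ takes both signs on sets of positive measure.

The substitution $t=\int^x dy/p(y)$ replaces $(p,q,w)$ by $(1,pq,pw)$. It preserves the eigenvalues, the boundary conditions and the $L^1$-norms of $q_\pm=\max(\pm q,0)$. So we lose nothing by studying
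$$-\phi''+q\phi=\lambda w\phi\quad\text{on }[a,b],\qquad L:=b-a. \tag{1}$$

The self-adjoint boundary conditions are of two kinds.

* *Separated:* $\phi'(a)=l_a\phi(a)$ and $\phi'(b)=l_b\phi(b)$, with $l_a,l_b\in\mathbb R\cup\{\infty\}$, where $\infty$ means Dirichlet. Let $c_B$ be the sum of those of $|l_a|,|l_b|$ that are finite.
* *Coupled:* $(\phi(b),\phi'(b))^{\top}=e^{i\omega}C(\phi(a),\phi'(a))^{\top}$, with $\omega\in\mathbb R$ and $C=(c_{ij})\in SL_2(\mathbb R)$. Let $c_B=(|c_{11}|+|c_{22}|+2)/|c_{12}|$ if $c_{12}\neq0$, and $c_B=|c_{11}c_{21}|$ otherwise.

By [1, Lemma 2.1], in both cases
$$[\phi'\bar\phi]_a^b\in\mathbb R,\qquad \big|[\phi'\bar\phi]_a^b\big|\le c_B\max\{|\phi(a)|^2,|\phi(b)|^2\}. \tag{2}$$

Put $\alpha=c_B+\|q_-\|_1$. Call an eigenvalue $\lambda\ne0$ *exceptional* if it is non-real, or if it is real and has an eigenfunction with $\lambda\int w|\phi|^2\le0$. A priori bounds for such eigenvalues were asked for by Mingarelli [8].

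### 1.2 Previous results

Building on Qi and Chen [10], Behrndt, Chen, Philipp and Qi proved the following [1, Theorem 3.2]. Let $\beta=\alpha+\sqrt{\alpha^2+\alpha/L}$ and $\gamma^2=2\beta+1/L$. Suppose that $g\in H_0^1(a,b)$ and $\varepsilon>0$ satisfy
$$gw>0\ \text{a.e.},\qquad |\{gw<\varepsilon\}|\le 1/(2\gamma^2). \tag{3}$$
Then every non-real eigenvalue satisfies
$$|\operatorname{Im}\lambda|\le\frac2\varepsilon\beta\gamma\|g'\|_2,\qquad |\operatorname{Re}\lambda|\le\frac2\varepsilon\Big(\beta\gamma\|g'\|_2+(\beta^2+\gamma^2\|q\|_1)\|g\|_\infty\Big). \tag{4}$$

Kikonko and Mingarelli [7] improved these estimates for Dirichlet conditions. Qi, Xie and Chen [11] obtained a priori bounds under the integrability conditions alone, so the existence of some bound for every weight is known. Singular problems with a large class of weights are treated in [3]. To my knowledge, no bound has been shown to have the correct size for a general weight.

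More is known for $w=\operatorname{sgn}x$ on $\mathbb R$. After the first bounds in [2], Behrndt, Schmitz and Trunk [3] proved
$$|\operatorname{Im}\lambda|\le6\sqrt3\,\|q_-\|_\infty,\qquad |\lambda|\le(6\sqrt3+\tfrac92)\|q_-\|_\infty .$$
In terms of the larger norm $\|q\|_\infty$, Philipp [9] found a smaller enclosure, with constant $2+\sqrt2$ for the imaginary part. Cuenin and Ibrogimov [5] proved $|\operatorname{Im}\lambda|\le2\|q\|_\infty$. They also found an enclosure in terms of $\|q\|_1$ that is sharp for complex potentials.

### 1.3 New results

Let $W(x)=\int_a^xw$. For a compact interval $I\subset[a,b]$ and for $0<h\le L$, define
$$D(I)=\Big(|I|\,\min_{c\in\mathbb C}\int_I|W-c|^2\Big)^{1/2},\qquad D(h)=\min_{|I|=h}D(I).$$
The function $D(h)$ is positive, because $W$ is constant on no interval. It is nondecreasing and tends to $0$ as $h\to0$.

Let $Z$ consist of $a$, $b$, and the points in no neighbourhood of which $w$ has a.e. constant sign. Put $d(I)=\operatorname{dist}(I,Z)$.

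**Theorem 1 (upper bound).** *Let $\lambda$ be an exceptional eigenvalue.*

*(a) Let $h=\min\{L,1/(4\alpha)\}$. There is an interval $I$ of length $h$ such that*
$$|\lambda|\le\frac{13}{4}\frac{\sqrt{\alpha h}}{D(I)}\le\frac{13}{8D(h)} \tag{5}$$
*and, if $d(I)>0$,*
$$|\operatorname{Im}\lambda|\int_I|w|\le4\sqrt{2\alpha/d(I)}. \tag{6}$$

*(b) Partition $[a,b]$ into intervals $I_1,\dots,I_n$. Let $\alpha_j=\int_{I_j}q_-$, increased by $c_B$ if $I_j$ contains $a$ or $b$. If $\alpha_j|I_j|\le\frac14$ for all $j$, then*
$$|\lambda|\le\frac{13}4\max_j\frac{\sqrt{\alpha_j|I_j|}}{D(I_j)}.$$

The main point is that this bound is optimal for each individual weight. Let
$$\Lambda_\pm=\inf\Big\{\|f'\|_2^2: f\in H_0^1(a,b),\ \pm\!\int w|f|^2=1\Big\},\qquad\Lambda=\max(\Lambda_+,\Lambda_-)<\infty .$$

**Theorem 2 (lower bound).** *Fix $w$ and a self-adjoint boundary condition. Let $0<h<L$ satisfy $2\Lambda D(h)<1$, as all small $h$ do. For every $r<1/(2D(h))$ there is a bounded real $q$ with*
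$$\|q_-\|_s\le16\,h^{1/s-2}\qquad(1\le s\le\infty)$$
*for which (1) has a non-real eigenvalue with $|\lambda|>r$.*

Let $R_s(A)$ be the supremum of $|\lambda|$ over the non-real eigenvalues of all problems with $\|q_-\|_s\le A$, where $w$ and the boundary condition are fixed.

**Corollary 3.** *Let $1\le s\le\infty$, and define $h$ by $A=h^{1/s-2}$. For all sufficiently large $A$,*
$$\frac1{2D(16h)}\le R_s(A)\le\frac{13}{8D(h/5)}.$$

Thus, for large $A$, no estimate in terms of $w$, the boundary condition and $\|q_-\|_s$ can improve on Theorem 1, except by absolute factors in $|\lambda|$ and in $A$. In Section 4 we show that Theorem 1 implies (4) up to an absolute factor, with the term $\|q\|_1$ deleted. We also show that (4) can lose a power of $\alpha$ for every choice of $g$.

For the model weight we find the exact constants. Let $t_0\in(0,\pi/4)$ be the unique solution of $\cot t\,\cos2t=\frac\pi2+t$. Let $\tau_0\in(0,1)$ be the largest $\tau$ such that $\sin y+\tau\sinh\tau y\le0$ for some $y>0$. Put
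$$C_{\rm Re}=\frac1{\cos2t_0}\approx1.345,\qquad C_{\rm Im}=\frac{2\tau_0}{1-\tau_0^2}\approx0.879 .$$

**Theorem 4 (best constants).** *Let $w=\operatorname{sgn}x$ and $q_-\in L^\infty$. Consider either the Dirichlet problem on $[a,b]$ with $a<0<b$, or the problem in $L^2(\mathbb R)$ with real $q\in L^1_{\rm loc}$. Every non-real eigenvalue satisfies*
$$|\operatorname{Re}\lambda|\le C_{\rm Re}\|q_-\|_\infty,\qquad|\operatorname{Im}\lambda|\le C_{\rm Im}\|q_-\|_\infty .$$
*Neither constant can be lowered, on any such interval or on $\mathbb R$.*

The numerical constants in Theorems 1 and 2 are not claimed to be optimal. For general weights, optimality is proved for $|\lambda|$, not for $\operatorname{Im}\lambda$ separately.

The energy inequality (7) and the use of (8) below come from [1, 10]. The eigencurves used in Section 3 go back to Richardson; see [4].

## 2. Proof of Theorem 1

**Lemma 5.** *Let $\phi$ solve (1) on a compact interval $I$ of length $h$, with $\max_I|\phi|=1$. Suppose that*
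$$\int_Iq_-\le\kappa,\qquad\int_I\big(|\phi'|^2+q_+|\phi|^2\big)\le\kappa,\qquad\kappa h\le\tfrac14 .$$
*Then $|\phi|\ge\frac12$ on $I$, and $|\lambda|D(I)\le\frac{13}4\sqrt{\kappa h}$.*

*Proof.* By Cauchy–Schwarz, $|\phi(x)-\phi(y)|\le\sqrt{\kappa h}\le\frac12$ on $I$, so $|\phi|\ge\frac12$. Hence $u=\phi'/\phi$ satisfies $\int_I(|u|^2+q_+)\le4\kappa$.

By the Riccati equation, $F=\lambda W+u$ has derivative $q-u^2$. Its total variation on $I$ is therefore at most $5\kappa$. If $c$ is the mean of the two endpoint values of $F$, then $|F-c|\le\frac52\kappa$ on $I$. Thus
$$|\lambda|D(I)\le\sqrt h\,\big(\|u\|_{L^2(I)}+\|F-c\|_{L^2(I)}\big)\le2\sqrt{\kappa h}+\tfrac52\kappa h\le\tfrac{13}4\sqrt{\kappa h}.\qquad\square$$

An eigenfunction $\phi$ satisfies
$$\lambda\int w|\phi|^2=\int(|\phi'|^2+q|\phi|^2)-[\phi'\bar\phi]_a^b .$$
The right side is real by (2), so both sides vanish if $\lambda\notin\mathbb R$. Hence every exceptional eigenvalue has an eigenfunction with
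$$\int_a^b\big(|\phi'|^2+q_+|\phi|^2\big)\le\int_a^bq_-|\phi|^2+c_B\max\{|\phi(a)|^2,|\phi(b)|^2\}. \tag{7}$$

*Part (a).* Normalize $\|\phi\|_\infty=1$, so that the right side of (7) is at most $\alpha$. Let $I$ be an interval of length $h$ containing a maximum point of $|\phi|$. Lemma 5 with $\kappa=\alpha$ gives (5).

Suppose $d=d(I)>0$, and put $\chi=(1-\operatorname{dist}(\cdot,I)/d)_+\in H_0^1(a,b)$. The weight has one sign on $\{\chi>0\}$. Multiply the identity
$$\big(\operatorname{Im}(\phi'\bar\phi)\big)'=-(\operatorname{Im}\lambda)\,w|\phi|^2 \tag{8}$$
by $\chi$ and integrate by parts. This gives
$$\tfrac14|\operatorname{Im}\lambda|\int_I|w|\le\|\chi'\|_2\|\phi'\|_2\le\sqrt{2\alpha/d},$$
which is (6).

*Part (b).* The right side of (7) is at most $\sum_j\alpha_j\max_{I_j}|\phi|^2$. So for some $j$,
$$\int_{I_j}\big(|\phi'|^2+q_+|\phi|^2\big)\le\alpha_j\max_{I_j}|\phi|^2 .$$
Since $\phi\not\equiv0$ on $I_j$, we can normalize it there and apply Lemma 5 with $\kappa=\alpha_j$. $\square$

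This proof did not use that $w$ changes sign.

## 3. Proof of Theorem 2 and Corollary 3

### 3.1 Two constructions

The first construction transfers Dirichlet eigenvalues of a subinterval to any boundary condition.

**Lemma 6.** *Let $J\subset(a,b)$ be a compact interval, and let $\lambda_0$ be a Dirichlet eigenvalue of (1) on $J$. Extend $q$ from $J$ by the constant $K^2$. For any fixed self-adjoint boundary condition, the problem on $[a,b]$ has eigenvalues $\lambda_K\to\lambda_0$ as $K\to\infty$. The same holds in $L^2(\mathbb R)$ if $w=\operatorname{sgn}x$ and $0\in J$.*

*Proof.* Let $S(\lambda)$ and $Y(\lambda)$ be the transfer matrices for $(\phi,\phi')^\top$ across $J$ and $[a,b]$. The entire function $S_{12}$ vanishes at $\lambda_0$. It is not identically zero, since its non-real zeros are bounded by Theorem 1.

On an interval of length $\ell$ where $q=K^2$, the standard Volterra equation with kernel $K^{-1}\sinh K(x-y)\,\lambda w(y)$ shows that the transfer matrix has entries $\frac12e^{K\ell}K^{i-j}(1+o(1))$. This holds locally uniformly in $\lambda$. Multiplying the three transfer matrices gives
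$$Y_{ij}=\tfrac14e^{K(L-|J|)}K^{i-j+1}\big(S_{12}(\lambda)+o(1)\big).$$

For separated conditions, the eigenvalue equation is $\sum v_iY_{ij}\tilde v_j=0$ with fixed nonzero vectors $v,\tilde v$. Exactly one term has the highest order in $K$.

For coupled conditions, the equation is
$$c_{22}Y_{11}+c_{11}Y_{22}-c_{12}Y_{21}-c_{21}Y_{12}-2\cos\omega=0 .$$
If $c_{12}\ne0$, the third term dominates. If $c_{12}=0$, then $c_{11}c_{22}=1$, so $c_{11}+c_{22}\neq0$ and the first two terms dominate.

On $\mathbb R$, the equation is $(\sqrt{K^2-\lambda},\,1)\,S(\lambda)\,(1,\sqrt{K^2+\lambda})^\top=0$.

In each case the left side, divided by a constant depending on $K$, tends locally uniformly to $S_{12}$. Hurwitz's theorem finishes the proof. $\square$

The second construction moves an eigenvalue off the real axis. We use the following formula, valid for $\phi=\rho e^{i\vartheta}$ with $\rho>0$:
$$\frac{\phi''}{\phi}=\frac{\rho''}\rho-\vartheta'^2+i\,\frac{(\rho^2\vartheta')'}{\rho^2}. \tag{9}$$

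**Lemma 7.** *Let $\rho$ be a Dirichlet eigenfunction on $J=[a',b']$ with potential $q$ and real eigenvalue $\mu$. Suppose that $\rho>0$ in the interior and $\int_Jw\rho^2=0$. Then $m(x)=\rho(x)^{-2}\int_x^{b'}w\rho^2$ is bounded. For each $\nu\in\mathbb R$, the number $\mu+i\nu$ is a Dirichlet eigenvalue on $J$ for the potential $q-\nu^2m^2$.*

*Proof.* Since $\rho'(b')<0$, the function $\rho$ decreases near $b'$, so $|m|\le\|w\|_1$ there. The same holds near $a'$, because $m=-\rho^{-2}\int_{a'}^xw\rho^2$. Now apply (9) with $\vartheta'=\nu m$. $\square$

### 3.2 Proof of Theorem 2

Choose $r_1$ with $\max(r,\Lambda)<r_1<1/(2D(h))$. By continuity there is a compact interval $I\subset(a,b)$ of length $h$ with $r_1D(I)<\frac12$. Put
$$e_1=\pi^2/h^2,\qquad q_0=-\tfrac85e_1\mathbf 1_I,\qquad\eta=1/(5hL).$$
Every $q\ge q_0-\eta$ satisfies $\|q_-\|_s\le(\frac85\pi^2+\frac15)h^{1/s-2}\le16h^{1/s-2}$.

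By Lemma 6, it suffices to find a compact interval $J\subset(a,b)$ and a bounded $q\ge q_0-\eta$ on $J$ that has a non-real Dirichlet eigenvalue of modulus greater than $r$.

**Step 1: the lowest eigencurve is holomorphic on a large disc.** For $f\in H^1_0(I)$ we have $\|f\|_\infty\le\frac12\sqrt h\|f'\|_2$. With the optimal $c$ in the definition of $D(I)$,
$$\Big|\int_Iw|f|^2\Big|=\Big|\int_I(W-c)(|f|^2)'\Big|\le D(I)\|f'\|_2^2 .$$
So for $|\lambda|D(I)<1$, the forms $\|f'\|_2^2-\lambda\int_Iw|f|^2$ are closed and sectorial on $H_0^1(I)$. They define a holomorphic family $H(\lambda)$ of type (B) in $L^2(I)$ [6, Ch. VII, §4]. With $H_0=H(0)$,
$$H(\lambda)-\zeta=H_0^{1/2}\big(1-\zeta H_0^{-1}-\lambda V\big)H_0^{1/2},\qquad\|V\|\le D(I).$$

The eigenvalues of $H_0$ are $n^2e_1$. On the circle $|\zeta-e_1|=\frac35e_1$ we have $|1-\zeta/(n^2e_1)|\ge\frac35$ for all $n\geq1$. Hence this circle lies in the resolvent set of $H(\lambda)$ whenever $|\lambda|D(I)<\frac35$. It therefore encloses exactly one eigenvalue $e(\lambda)$, which is simple, holomorphic in $\lambda$, and satisfies $|e(\lambda)|<\frac85e_1$.

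For real $\mu$ in this disc, $H(\mu)$ is self-adjoint and $H(\mu)>\frac25e_1$. So $e(\mu)$ is its lowest eigenvalue. If $\rho_\mu$ is the normalized positive ground state, then
$$e'(\mu)=-\int_Iw\rho_\mu^2 .$$

**Step 2: a dichotomy.** Suppose $e(\lambda)$ is real for some non-real $\lambda$ with $|\lambda|=r_1$. Then we are done: take $J=I$ and the constant potential $q=-e(\lambda)$.

Otherwise $\operatorname{Im}e$ has one strict sign on the open upper semicircle of radius $r_1$. Replacing $w$ by $-w$ changes $e(\lambda)$ to $e(-\lambda)$ and does not affect the theorem, so we may assume that this sign is positive. Since $\operatorname{Im}e=0$ on $[-r_1,r_1]$, the maximum principle and Hopf's lemma give $e'>0$ on $(-r_1,r_1)$. Fix $\mu$ with $\max(r,\Lambda)<\mu<r_1$. Then
$$\int_Iw\rho_\mu^2<0. \tag{10}$$

Since $\mu>\Lambda_+$, the form $\int(|f'|^2-\mu w|f|^2)$ is negative for some $f\in C_c^\infty(a,b)$. By Sturm theory, $-y''=\mu wy$ has a solution with two consecutive zeros in $(a,b)$. Let $I'$ be the interval between them, and take $y$ positive and normalized there. Then
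$$\int_{I'}wy^2=\mu^{-1}\int_{I'}y'^2>0. \tag{11}$$

**Step 3: combining the two ground states.** Choose a compact interval $J\subset(a,b)$ containing $I\cup I'$. Let $(J_0,v,f)$ be either $(I,-e(\mu),\rho_\mu)$ or $(I',0,y)$. In both cases $f$ is the Dirichlet ground state of $-d^2/dx^2+v-\mu w$ on $J_0$, with energy $0$. Extend $f$ by zero.

Let $f_K$ be the normalized positive Dirichlet ground state on $J$ of
$$-\frac{d^2}{dx^2}+v\mathbf 1_{J_0}+K\mathbf 1_{J\setminus J_0}-\mu w,\qquad K>0,$$
and let $E_K$ be its energy. Testing with $f$ gives $E_K\le0$.

Since $w\in L^1$ is form-bounded with relative bound zero, both $\|f_K\|_{H^1}$ and $K\int_{J\setminus J_0}f_K^2$ remain bounded as $K\to\infty$. Every weak $H^1$ limit point of $f_K$ is thus a normalized nonnegative element of $H_0^1(J_0)$ with energy at most $0$. It must equal $f$. Hence $f_K\to f$ uniformly.

Moreover, $f_K$ solves (1) on $J$ with $\lambda=\mu$ and the bounded potential
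$$v\mathbf 1_{J_0}+K\mathbf 1_{J\setminus J_0}-E_K\ge q_0 .$$

Take $K$ large in both cases. By (10) and (11) we obtain positive Dirichlet eigenfunctions $\rho^{(0)},\rho^{(1)}$ on $J$, with eigenvalue $\mu$ and bounded potentials $q^{(0)},q^{(1)}\ge q_0$, such that
$$\int w(\rho^{(0)})^2<0<\int w(\rho^{(1)})^2 .$$
Some convex combination $\rho=(1-t)\rho^{(0)}+t\rho^{(1)}$ therefore satisfies $\int w\rho^2=0$. It is an eigenfunction with eigenvalue $\mu$ for the bounded potential
$$\frac{(1-t)\rho^{(0)}q^{(0)}+t\rho^{(1)}q^{(1)}}{\rho}\ge q_0 .$$
Lemma 7 with small $\nu>0$ now gives the eigenvalue $\mu+i\nu$ for a bounded potential that is at least $q_0-\eta$. $\square$

### 3.3 Proof of Corollary 3

For the lower bound, apply Theorem 2 with $16h$ in place of $h$, and note that $16(16h)^{1/s-2}\le A$.

For the upper bound, take $A$ so large that $[a,b]$ splits into equal intervals of some length $\ell\in[h/5,2h/9]$ with $c_B\ell\le\frac1{36}$. Hölder's inequality gives
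$$\alpha_j\ell\le c_B\ell+(\ell/h)^{2-1/s}\le\tfrac1{36}+\tfrac29=\tfrac14 .$$
Now apply Theorem 1(b) and the monotonicity of $D$. $\square$

## 4. Comparison with (4), and examples

**Proposition 8.** *Assume (3). Then Theorem 1(a) implies both inequalities in (4), with $\gamma^2\|q\|_1$ deleted and the right sides multiplied by $52$.*

*Proof.* Let $h$, $I$ and $d=d(I)$ be as in Theorem 1(a). We have
$$\beta\ge2\alpha,\qquad\beta^2=\alpha\gamma^2,\qquad\gamma^2\ge4\alpha+1/L\ge1/h .$$
Hence $\sqrt\alpha/h\le\beta\gamma$, and $gw\ge\varepsilon$ on at least half of $I$. Since $g$ vanishes on $Z$, we have $G:=\max_I|g|\le\sqrt{d+h}\,\|g'\|_2$.

Let $\chi$ be the symmetric tent function of height $1$ on $I$. With the optimal $c$,
$$\frac{\varepsilon h}8\le\int_I\chi gw=-\int_I(W-c)(\chi g)'\le\frac{D(I)}{\sqrt h}\Big(\|g'\|_2+\frac{2G}{\sqrt h}\Big).$$
So (5) gives
$$|\lambda|\le\frac{26\sqrt\alpha}{\varepsilon h}\Big(\|g'\|_2+\frac{2G}{\sqrt h}\Big).$$
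If $d\le h$, the right side is at most $100\beta\gamma\|g'\|_2/\varepsilon$, and both inequalities follow.

If $d>h$, then $h=1/(4\alpha)$, and the right side is at most $(26\beta\gamma\|g'\|_2+104\beta^2\|g\|_\infty)/\varepsilon$. Also $\int_I|w|\ge\varepsilon h/(2G)$ and $G\le\sqrt{2d}\|g'\|_2$. So (6) gives $|\operatorname{Im}\lambda|\le16\beta\gamma\|g'\|_2/\varepsilon$. $\square$

The examples use one elementary fact. If $w$ has one sign and $|w|\ge\delta$ on an interval of length $\ell$, then on that interval $\min_c\int|W-c|^2\ge\delta^2\ell^3/12$.

**Example 1 (only the local number of turning points matters).** Let $|w|\ge1$ and $h=1/(4\alpha)\le L$. Suppose that each interval of length $h$ contains at most $N$ turning points. Then $D(h)\ge h^2/(\sqrt{12}(N+1))$, so
$$|\lambda|\le91(N+1)\alpha^2 .$$
The bounds in [1, Corollary 3.3] involve the total number of turning points, and the one for the real part also involves $\|q\|_1$.

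**Example 2 (a gain in the exponent, for every $g$).** On $[0,1]$, let $w=(-1)^n$ on the gaps of generation $n$ of the middle-thirds Cantor set. Each interval of length $h$ contains a triadic interval of length at least $h/6$, whose open middle third lies in a gap. Together with $|w|=1$, this gives $D(h)\asymp h^2$. Hence
$$R_1(A)\asymp A^2 .$$

Now let $g,\varepsilon$ satisfy (3), with $\alpha$ large. Then $g$ vanishes on the Cantor set, and $|g|\ge\varepsilon$ outside a set of measure at most $1/(8\alpha)$. Take the largest $n$ with $(2/3)^n\ge1/(4\alpha)$. At least half of the $2^n$ intervals remaining at stage $n$ contain a point where $|g|\ge\varepsilon$. Therefore $\|g'\|_2^2\ge\frac126^n\varepsilon^2$.

Since $\beta\gamma\ge4\alpha^{3/2}$ and $\log6/(2\log\frac32)>2.2$, both bounds in (4) are at least a constant times $\alpha^{3.7}$, whatever $g$ is chosen.

**Example 3 ($w=\sin(1/x)$ on $[0,1/\pi]$).** The choices made in [1, Example 3.4] give a bound of order $\alpha^{11/2}$ for $|\operatorname{Im}\lambda|$. In fact
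$$R_1(A)\asymp A^3 .$$
To see this, note that $|W(x)|\le2x^2$, so $D(h)\le2h^3$. Conversely, let $I=[X-h,X]$ and $\ell=\min(h,X^2)$. The right half of $I$ contains $\gtrsim h/\ell$ disjoint intervals of length $\gtrsim\ell$ on which $|w|\gtrsim\ell/X^2$. Thus $D(I)^2\gtrsim h^2\ell^4/X^4\ge h^6$, and $D(h)\asymp h^3$.

## 5. Proof of Theorem 4

By scaling, it suffices to prove the bounds $C_{\rm Re}$ and $C_{\rm Im}$ under the assumption $q\ge-1$. By reflection and conjugation we may take $\lambda=\mu+i\nu$ with $\mu\ge0$ and $\nu>0$. Let $\phi$ be an eigenfunction and put $\rho=|\phi|$.

On the line, write $a=-\infty$ and $b=\infty$. For real cutoff functions $\chi$,
$$\int\big(|(\chi\phi)'|^2+q\chi^2\rho^2\big)=\int(\mu w\chi^2+\chi'^2)\rho^2 ,$$
so $\phi\in H^1(\mathbb R)$. Hence $\operatorname{Im}(\phi'\bar\phi)$ is integrable, and by (8) so is its derivative.

In both settings, then, $\rho$ and $\operatorname{Im}(\phi'\bar\phi)$ tend to zero at $a$ and $b$. By (8),
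$$\int_a^bw\rho^2=0,\qquad\operatorname{Im}(\phi'\bar\phi)=\nu\xi,\qquad\text{where }\ \xi(x):=\int_x^bw\rho^2>0\ \text{ on }(a,b).$$
In particular $\rho>0$ on $(a,b)$. Formula (9) gives
$$\frac{\rho''}\rho\ge-1-\mu w+\frac{\nu^2\xi^2}{\rho^4}. \tag{12}$$

### 5.1 The real part

We may assume $\mu>1$ and $\rho(0)=1$. Put $\kappa=\sqrt{\mu-1}$ and $k=\sqrt{\mu+1}$. Write $\kappa/k=\tan t$ with $0<t<\pi/4$, so that $\mu=1/\cos2t$.

On $(a,0)$ we have $\rho''\ge\kappa^2\rho$. The maximum principle gives $\rho\le e^{\kappa x}$ there, and hence $\rho'(0)\ge\kappa$.

On $(0,b)$ we have $\rho''+k^2\rho\ge0$. Let $y=\cos(kx-t)/\cos t$. Then $y(0)=1$, $y'(0)=\kappa$, and the first positive zero of $y$ is $x_1=(t+\pi/2)/k<\pi/k$. For $0\le x<\min(b,x_1)$,
$$\rho(x)-y(x)=(\rho'(0)-\kappa)\frac{\sin kx}k+\int_0^x\frac{\sin k(x-x')}k(\rho''+k^2\rho)(x')\,dx'\ge0 .$$
This forces $b\ge x_1$. Consequently
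$$0=\int w\rho^2\ge\int_0^{x_1}y^2-\frac1{2\kappa}=\frac{\frac\pi2+t-\cot t\cos2t}{2k\cos^2t}=:\Delta(\mu).$$
The numerator increases strictly with $t$, so $\Delta(\mu)$ has the sign of $\mu-C_{\rm Re}$. Thus $\mu\le C_{\rm Re}$.

*Sharpness.* Take $\rho=\sinh\kappa(x+T)/\sinh\kappa T$ on $[-T,0]$. Continue it in a $C^1$ way by $\rho''=-k^2\rho$ up to its first positive zero. This is a positive Dirichlet eigenfunction for $q=-1$ with eigenvalue $\mu$.

The integral $\int w\rho^2$ is continuous in $\mu$ and tends to $\Delta(\mu)$ as $T\to\infty$. So for large $T$ it vanishes at some $\mu_T$, with $\mu_T\to C_{\rm Re}$. Lemma 7 yields non-real eigenvalues with real part $\mu_T$ and with $\|q_-\|_\infty$ arbitrarily close to $1$. Rescale the interval so that it fits inside $(a,b)$, and apply Lemma 6.

### 5.2 The imaginary part

Now let $k=\sqrt{1+i\nu}=k_1(1+i\tau)$, where $k_1>0$ and $0<\tau<1$. Then $\nu=2\tau/(1-\tau^2)$, and for $T>0$,
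$$\operatorname{Re}(k\cot kT)=k_1\,\frac{\sin y+\tau\sinh\tau y}{\cosh\tau y-\cos y},\qquad y=2k_1T. \tag{13}$$
Suppose, for a contradiction, that $\nu>C_{\rm Im}$. Then (13) is positive for every $T>0$.

**Step 1: eliminating $\mu$ by convexity.** Normalize $\xi(0)=1$. The function $\xi$ maps each of $[0,b)$ and $(a,0]$ bijectively onto $(0,1]$. On these two intervals write $\rho^4=z_+(\xi)$ and $\rho^4=z_-(\xi)$, respectively. Denote $d/d\xi$ by a dot. Since $\xi'=\mp\rho^2$,
$$\dot z_\pm=\mp4\rho\rho',\qquad\ddot z_\pm-\frac{\dot z_\pm^2}{4z_\pm}=\frac{4\rho''}\rho. \tag{14}$$
So (12) becomes
$$\ddot z_\pm\ge\frac{\dot z_\pm^2+16\nu^2\xi^2}{4z_\pm}-4(1\pm\mu).$$
The right side is convex in $(z_\pm,\dot z_\pm)$. Therefore $z=\frac12(z_++z_-)$ satisfies the same inequality with $\mu=0$. Also $z(0+)=0$ and $\dot z(1)=0$.

Now undo the change of variables for $z$. Put $x=\int_\xi^1z^{-1/2}$, which ranges over some $[0,B)$ with $B\le\infty$, and put $\varrho(x)=z(\xi)^{1/4}$. Regarding $\xi>0$ as a function of this new $x$, the computation (14) gives
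$$\xi'=-\varrho^2,\qquad\varrho'(0)=0,\qquad\varrho(B-)=0,\qquad Q:=\frac{\varrho''}\varrho+1-\frac{\nu^2\xi^2}{\varrho^4}\ge0 .$$
By (9), the function $\Phi=\varrho\exp\big(i\nu\int_0^x\xi\varrho^{-2}\big)$ solves $\Phi''=(Q-k^2)\Phi$.

**Step 2: a comparison solution.** Let $\sigma(x)=k^{-1}\sin kx$, which has no positive zeros. We have $\operatorname{Im}(\sigma'\bar\sigma)=-\nu\int_0^x|\sigma|^2$, and $\sigma(x)\sim\frac i{2k}e^{-ikx}$ as $x\to\infty$. So the continuous argument of $\sigma$ decreases strictly from $0$ to $-\infty$.

Choose $T$ with $\arg\sigma(T)=-\pi/4$, and put $\psi(x)=\sigma(T-x)/\sigma(T)$. Then $\theta=\arg\psi$ increases from $0$ to $\pi/4$ on $[0,T)$. In particular $\operatorname{Re}\psi^2\ge0$. Near $T$,
$$\psi'/\bar\psi=-i(T-x)^{-1}\big(1+O((T-x)^2)\big).$$
So $\operatorname{Re}(\psi'/\bar\psi)$ is bounded on $[0,T)$ and tends to $0$ at $T$.

**Step 3: a Picone-type identity.** On $[0,\min(B,T))$ let $f=\Phi/\psi$ and
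$$P=\operatorname{Re}\big(\psi^2f'\bar f\big)=\varrho\varrho'\cos2\theta-\nu\xi\sin2\theta-\varrho^2\operatorname{Re}(\psi'/\bar\psi).$$
From $(\psi^2f')'=Q\psi^2f$ we get
$$P'=(\operatorname{Re}\psi^2)\big(|f'|^2+Q|f|^2\big)\ge0 .$$
Hence $P\ge P(0)=\varrho(0)^2\operatorname{Re}(k\cot kT)>0$.

If $T<B$, then $P(T-)=-\nu\xi(T)<0$, a contradiction. If $B\le T$, then since $\varrho>0$ and $\varrho(B-)=0$, there are points $x_n\to B$ with $\varrho'(x_n)\le0$. Along them $\limsup P(x_n)\le0$, again a contradiction. Thus $\nu\le C_{\rm Im}$.

*Sharpness.* For $\nu=C_{\rm Im}$, choose $T>0$ so that (13) vanishes. Then $\psi=\sin k(T-x)/\sin kT$ has $\psi(0)=1$ and $\psi'(0)\in i\mathbb R$. Its extension from $[0,T]$ by $\psi(-x)=\overline{\psi(x)}$ is therefore $C^1$. It is a Dirichlet eigenfunction on $[-T,T]$ for $q=-1$, with eigenvalue exactly $iC_{\rm Im}$. Scaling and Lemma 6 give sharpness on every $[a,b]$ and on $\mathbb R$. $\square$
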